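# A short proof that non-divergence elliptic operators generate holomorphic semigroups on $C_0(\Omega)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and Schätzle proved that a uniformly elliptic operator in non-divergence form, with continuous leading coefficients, generates a bounded holomorphic $C_0$-semigroup on $C_0(\Omega)$. Their theorem applies when $\Omega$ satisfies the uniform exterior cone condition and, more generally, whenever the Dirichlet problem is solvable. We give a short proof of both statements. The sectorial resolvent estimate is obtained directly from the area formula. It holds on every open set and for measurable coefficients, with an explicit constant. Neither the Masuda–Stewart theorem nor the Krylov–Safonov Hölder estimate is used.

## 1. Introduction

### Setting and statement

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a nonempty open set, and let
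$$\mathcal Au=\operatorname{tr}(aD^2u)+b\cdot\nabla u+cu .$$
The coefficients are real, bounded and measurable, the matrix $a$ is symmetric, and for some constants $\Lambda,K>0$,
$$a\ge\Lambda I,\qquad \operatorname{tr}a\le K,\qquad |b|\le K,\qquad c\le0. \tag{1}$$
Function spaces are complex, and $\|\cdot\|$ denotes the supremum norm or the corresponding operator norm.

For bounded $\Omega$, put $C_0(\Omega)=\{u\in C(\overline\Omega):u|_{\partial\Omega}=0\}$. If $X$ is one of the spaces $L^\infty(\Omega)$, $C(\overline\Omega)$, $C_0(\Omega)$, define an operator $A_X$ on $X$ by
$$D(A_X)=\{u\in C_0(\Omega)\cap W^{2,n}_{\rm loc}(\Omega):\mathcal Au\in X\},\qquad A_Xu=\mathcal Au .$$

We consider two hypotheses on $\Omega$.

**(C) Exterior corkscrew condition.** For every $z\in\partial\Omega$ there are $\kappa,r_0\in(0,1)$ such that $B_r(z)\setminus\Omega$ contains a closed ball of radius $\kappa r$ whenever $0<r\le r_0$.

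**(R) $\mathcal A$-regularity.** Every $g\in C(\partial\Omega)$ is the boundary value of some $H\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ with $\mathcal AH=0$.

The exterior cone condition, uniform or not, implies (C). In particular, Lipschitz domains satisfy (C). In [AS14], condition (R) is phrased with $W^{2,p}_{\rm loc}$ for some $p>1$. For continuous $a$ this is equivalent, by [GT, Lemma 9.16].

**Theorem 1.** *Let $\Omega$ be bounded and $a\in C(\overline\Omega)$, and assume* (C) *or* (R). *Then, for each of the three spaces $X$, the operator $\lambda-A_X$ is invertible whenever $\operatorname{Re}\lambda\ge0$, and*
$$\sup_{\operatorname{Re}\lambda\ge0}\|\lambda(\lambda-A_X)^{-1}\|<\infty. \tag{2}$$
*Thus $A_X$ generates a bounded holomorphic semigroup. The semigroups on $C(\overline\Omega)$ and $C_0(\Omega)$ are restrictions of the one on $L^\infty(\Omega)$. The semigroup on $C_0(\Omega)$ is strongly continuous.*

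### Previous results

For smooth domains, holomorphy in the supremum norm goes back to Masuda and Stewart; see [St] and [Lu, Chapter 3]. Their method localizes the $L^p$ resolvent estimates.

Theorem 1 on $C(\overline\Omega)$ and $C_0(\Omega)$, under (R) or the uniform exterior cone condition, is the main theorem of Arendt and Schätzle [AS14]. It is Theorem 3.1 of the arXiv version, to which my comparisons refer. Solvability of the Dirichlet problem under the cone condition had been proved earlier by Krylov [K67].

The proof in [AS14] is the simplest complete one that I know of. Besides Aleksandrov's maximum principle and interior $W^{2,p}$ estimates, it uses:

1. solvability of divergence-form equations on Wiener regular sets, together with extension and approximation of the coefficients;
2. the Krylov–Safonov Hölder estimate up to the boundary;
3. the Masuda–Stewart theorem on $\mathbb R^n$, followed by a perturbation argument;
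4. a complex maximum principle, to transfer the estimate from $\mathbb R^n$ to $\Omega$;
5. the spectral theory of resolvent positive operators.

The recent sequel [AS26] treats unbounded domains and, according to its abstract, also rests on the Krylov–Safonov estimates. Glück's domination theorem [Gl] gives another way to transfer holomorphy, but it needs a dominating semigroup already known to be holomorphic. Suzuki [Su] replaces the Masuda–Stewart method by a blow-up argument, for divergence-form operators on $C^1$ domains.

### What is new

The proof below uses none of items 1–5. Its main step is a direct proof of the following estimate, which assumes no regularity of $\Omega$ or of the coefficients.

**Theorem 2.** *Let $\Omega$ be any open set, assume only* (1), *and let $\varepsilon>0$. There is $M=M(n,\Lambda,K,\varepsilon)\ge1$ such that*
$$|\lambda|\,\|u\|\le M\,\|\lambda u-\mathcal Au\|\qquad(\operatorname{Re}\lambda\ge0,\ |\lambda|\ge\varepsilon)$$
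*for every bounded $u\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ that vanishes on $\partial\Omega$.*

I am not aware of an earlier statement of Theorem 2, or of this route to holomorphy. The idea is as follows. Suppose that $|\lambda|=\|u\|=1$ and that $\lambda u-\mathcal Au$ is small. After multiplying $u$ by a constant of modulus one, $\operatorname{Re}(e^{\lambda t}u(x))$ has supremum $1$ on $\{t\le0\}$ and almost solves the parabolic equation. Such a function must be close to $1$ on a set of definite measure. But $e^{\lambda t}u(x)$ moves with speed about $1$ when it is near $1$, so it stays there only briefly.

The measure bound is the contact-set argument behind the parabolic maximum principle of Krylov [K76], in the form due to Tso [Ts]. It is proved in full below. Applying it to a function that is positive only on a small set is familiar from the growth lemmas of Landis and Krylov–Safonov. Adding a variable to obtain resolvent estimates goes back to Agmon [Ag].

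The barrier argument in Section 3 is classical in substance, and I claim no novelty for it. See Miller [Mi] for cones, Cho and Safonov [CS] for weighted supremum norms, and [LL, Corollary 4.9] for the corkscrew condition.

### Results used without proof

Theorem 2 uses only the area inequality $|\Phi(E)|\le\int_E|\det D\Phi|$ for smooth maps $\Phi$ and Borel sets $E$.

To solve $\mathcal Au=f$ we use three textbook facts, for bounded $\Omega$ and $a\in C(\overline\Omega)$. None of them involves a spectral parameter or continuity at a rough boundary.

**(T1) Aleksandrov's maximum principle** [GT, Theorem 9.1]. Let $V\subset\Omega$ be open, let $u\in C(\overline V)\cap W^{2,n}_{\rm loc}(V)$ be real, and suppose $\mathcal Au\ge f\in L^n(V)$. Then
$$\sup_Vu\le\sup_{\partial V}u^++C_1\|f\|_{L^n(V)},\qquad C_1=C_1(n,\Lambda,K,\operatorname{diam}\Omega).$$

**(T2) Interior estimate** [GT, Theorem 9.11]. For open sets $V\Subset V'\Subset\Omega$ there is a constant $C$ such that
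$$\|u\|_{W^{2,n}(V)}\le C\big(\|u\|_{L^n(V')}+\|\mathcal Au\|_{L^n(V')}\big)\qquad(u\in W^{2,n}(V')).$$

**(T3) Solvability on smooth sets** [GT, Theorem 9.15, with Sobolev embedding]. If $U\Subset\Omega$ is open with smooth boundary and $f\in L^n(U)$ is real, then $\mathcal Au=f$ has a real solution $u\in W^{2,n}(U)\cap C_0(U)$.

We also use the standard generation theorem [Lu, Section 2.1]. An operator satisfying (2) generates a bounded holomorphic semigroup, given by a contour integral of its resolvent. This semigroup is strongly continuous exactly when the domain of the operator is dense.

## 2. The resolvent estimate: proof of Theorem 2

Put $N=2+2K+3K/\sqrt\varepsilon$, and fix $\delta\in(0,\frac14]$ so small that
$$16(n+1)\Lambda^{-n}(4N)^{n+1}\sqrt\delta<1. \tag{3}$$
We show that $M=1/\delta$ works.

**Normalization.** Replace $u(x)$ by $u(|\lambda|^{-1/2}x)$ and divide the equation by $|\lambda|$. This reduces the claim to the case $|\lambda|=1$. Condition (1) is preserved, except that now $|b|\le K/\sqrt\varepsilon$.

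Suppose the claim fails, and write $f=\lambda u-\mathcal Au$. After a translation and multiplication of $u$ by a complex constant, we have
$$\|u\|=1,\qquad \|f\|\le\delta,\qquad 0\in\Omega,\qquad u(0)>1-\delta/2 .$$
Let $U=\{x\in\Omega\cap B_1(0):|u(x)|>\frac12\}$. Then $0\in U\Subset\Omega$, because $u$ vanishes on $\partial\Omega$. At each point of $\partial U$, either $|x|=1$ or $|u(x)|=\frac12$.

Extend $u$ by zero and mollify it. This gives smooth functions $u_k$ with $|u_k|\le1$ that converge to $u$ uniformly on $\overline U$ and in $W^{2,n}(U)$. With $f_k=\lambda u_k-\mathcal Au_k$, we therefore have
$$e_k:=|f_k-f|/\delta\longrightarrow0\quad\text{in }L^n(U).$$
Take $k$ so large that $\operatorname{Re}u_k(0)>1-\delta/2$ and $|u_k-u|\le\frac14$ on $\overline U$. On $\overline U\times[-1,0]$ define
$$v(x,t)=\operatorname{Re}\big(e^{\lambda t}u_k(x)\big),\qquad w(x,t)=\frac{v(x,t)-1}{\delta}+1+t-|x|^2 .$$
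Since $\operatorname{Re}\lambda\ge0$ and $t\le0$, we have $|v|\le1$ and $|v_t|\le1$. Moreover, $v\le\frac34\le1-\delta$ wherever $|u|=\frac12$. Hence
$$w(0,0)>\tfrac12,\qquad\text{and}\qquad w\le0\ \text{ if }t=-1\text{ or }x\in\partial U. \tag{4}$$

Write $\nabla$ and $D^2$ for derivatives in $x$, and set
$$\Gamma=\{(x,t)\in U\times(-1,0):\ w>0,\ \ |\nabla w|\le1,\ \ w_t\ge0,\ \ D^2w\le0\}.$$
Since $w>0$ on $\Gamma$, we have $v>1-\delta$ there.

**Step 1: $\Gamma$ is small.** Fix $x$ and put $\zeta(t)=e^{\lambda t}u_k(x)$. If $(x,t)\in\Gamma$, then
$$|\zeta(t)-1|^2\le2-2v(x,t)<2\delta\qquad\text{and}\qquad|\zeta(t)|\ge\tfrac34 .$$
The exponential series gives $|e^\xi-1|\ge(3-e)|\xi|\ge|\xi|/4$ for complex $|\xi|\le1$. So if $(x,s),(x,t)\in\Gamma$, then
$$3\sqrt\delta\ \ge\ |\zeta(t)-\zeta(s)|=|\zeta(s)|\,|e^{\lambda(t-s)}-1|\ \ge\ \tfrac3{16}|t-s| .$$
By Fubini's theorem,
$$|\Gamma|\le16\sqrt\delta\,|B_1| . \tag{5}$$

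**Step 2: $\Gamma$ has a large image.** Let $(p,h)\in\mathbb R^n\times\mathbb R$ satisfy $|p|<h<\frac12$. The affine function $\ell(x)=h+p\cdot x$ is positive on $\overline U$. By (4), $w-\ell$ is negative when $t=-1$ or $x\in\partial U$, and positive at $(0,0)$.

Hence there is a first time $t\in(-1,0)$ at which $\max_{\overline U}(w(\cdot,t)-\ell)=0$, and this maximum is attained at some $x\in U$. At $(x,t)$,
$$w=\ell>0,\qquad\nabla w=p,\qquad w_t\ge0,\qquad D^2w\le0 .$$
Thus $(x,t)\in\Gamma$, and the map $\Phi=(\nabla w,\ w-x\cdot\nabla w)$ sends $(x,t)$ to $(p,h)$.

Adding $x_i$ times the $i$-th row of $D\Phi$ to the last row, for $i=1,\dots,n$, shows that $\det D\Phi=w_t\det D^2w$. The area inequality now gives
$$\frac{|B_1|}{(n+1)2^{n+1}}=\big|\{(p,h):|p|<h<\tfrac12\}\big|\le\int_\Gamma w_t\det(-D^2w)\,dx\,dt . \tag{6}$$

**Step 3: the equation bounds the Jacobian.** On $\Gamma$ we have $cv\le0$ and $|\nabla v|=\delta|\nabla w+2x|\le3\delta$. Since the coefficients are real, $v_t-\mathcal Av=\operatorname{Re}(e^{\lambda t}f_k)$. Therefore, almost everywhere on $\Gamma$,
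$$q:=w_t-\operatorname{tr}(aD^2w)=\frac{\operatorname{Re}(e^{\lambda t}f_k)+b\cdot\nabla v+cv}{\delta}+1+2\operatorname{tr}a\ \le\ N+e_k .$$
Both $w_t$ and $-D^2w$ are nonnegative on $\Gamma$. Hence $w_t\le q$, and the eigenvalues of $-D^2w$ lie in $[0,q/\Lambda]$. Also $w_t=v_t/\delta+1\le2/\delta$. Distinguishing the cases $e_k\le N$ and $e_k>N$, we obtain
$$\Lambda^n\,w_t\det(-D^2w)\le\min(q,2/\delta)\,q^n\le(2N)^{n+1}+\frac2\delta(2e_k)^n .$$

Insert this in (6), use (5), and let $k\to\infty$. The result is
$$\frac{|B_1|}{(n+1)2^{n+1}}\le\Lambda^{-n}(2N)^{n+1}\cdot16\sqrt\delta\,|B_1| ,$$
which contradicts (3). $\qquad\blacksquare$

## 3. Solving $\mathcal Au=f$

Assume the hypotheses of Theorem 1, and write $A=A_{L^\infty(\Omega)}$.

**Lemma 3.** *For each $z\in\partial\Omega$ there is a function $\psi_z$ on $\Omega$, with $\psi_z(x)\to0$ as $x\to z$, that has the following property. If $U\Subset\Omega$ is open and $u\in C_0(U)\cap W^{2,n}_{\rm loc}(U)$ is real, with $|u|\le1$ and $|\mathcal Au|\le1$, then $|u|\le\psi_z$ in $U$.*

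*Proof under* (R). Translate so that $x_1\ge0$ on $\Omega$. Choose $m>0$ with $\Lambda m^2-Km\ge1$, and a constant $C$ such that $G=C-e^{mx_1}\ge0$ on $\Omega$. Then $\mathcal AG\le-1$.

Subtracting from $G$ the solution of the Dirichlet problem with data $G|_{\partial\Omega}$, we get a real $\psi\in C_0(\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ with $\mathcal A\psi\le-1$. By (T1), $\psi\ge0$. Applying (T1) to $\pm u-\psi$ on $U$ gives $|u|\le\psi$. Take $\psi_z=\psi$.

*Proof under* (C). Let $\kappa,r_0$ be the constants at $z$. Choose $m\ge1$ with $(m+2)\Lambda\ge4K+1$, and put
$$\eta(s)=\kappa^{-m}-s^{-m},\qquad\theta=\frac{\eta(2)}{\eta(3)}<1,\qquad\gamma=\frac{3^{-m-2}}{\eta(3)} .$$
Fix $\alpha\in(0,1]$ with $4^\alpha\theta<1$. It suffices to bound
$$S=\max_{x\in\overline U}\frac{|u(x)|}{|x-z|^\alpha}$$
independently of $U$ and $u$, since $\psi_z$ can then be taken to be a multiple of $|x-z|^\alpha$.

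We may assume $S>0$. Let the maximum be attained at $x_0\in U$, and put $r=|x_0-z|$. If $r>r_0$, then $S\le r_0^{-\alpha}$.

If $r\le r_0$, choose a ball $\overline B_{\kappa r}(y)\subset B_r(z)\setminus\Omega$, and set
$$V=U\cap B_{3r}(y),\qquad\rho=|x-y|,\qquad\varphi(x)=\eta(\rho/r)/\eta(3).$$
Then $\varphi\ge0$ on $\overline V$. Since $|x_0-y|<2r$, we have $x_0\in V$ and $\varphi(x_0)\le\theta$. In $V$ we have $\rho\le3r\le3$, so
$$\operatorname{tr}(aD^2\rho^{-m})+b\cdot\nabla\rho^{-m}\ge m\rho^{-m-2}\big((m+2)\Lambda-K-3K\big)\ge(3r)^{-m-2}.$$
Together with $c\varphi\le0$, this gives $\mathcal A\varphi\le-\gamma/r^2$ in $V$.

At each point of $\partial V$, either $u=0$, or else $\varphi=1$ and $|x-z|\le4r$. So (T1) yields
$$|u|\le\big(S(4r)^\alpha+r^2/\gamma\big)\varphi\quad\text{in }V.$$
Evaluating at $x_0$ gives $Sr^\alpha\le4^\alpha\theta\,Sr^\alpha+r^2/\gamma$. As $r^2\le r^\alpha$, we conclude that $S\le\gamma^{-1}(1-4^\alpha\theta)^{-1}$. $\qquad\blacksquare$

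**Lemma 4.** *The operator $A:D(A)\to L^\infty(\Omega)$ is bijective, and $A^{-1}$ is bounded on $L^\infty(\Omega)$.*

*Proof.* Applying (T1) to $\pm\operatorname{Re}u$ and $\pm\operatorname{Im}u$ gives $\|u\|\le C\|Au\|$ on $D(A)$. It remains to solve $Au=f$. By linearity we may assume that $f$ is real, $\|f\|\le1$ and $C_1\|f\|_{L^n(\Omega)}\le1$.

Exhaust $\Omega$ by an increasing sequence of open sets $U_k\Subset\Omega$ with smooth boundary. By (T3) there are $u_k\in W^{2,n}(U_k)\cap C_0(U_k)$ with $\mathcal Au_k=f$, and $|u_k|\le1$ by (T1).

By (T2), compact Sobolev embedding and a diagonal argument, a subsequence converges weakly in $W^{2,n}_{\rm loc}(\Omega)$ and locally uniformly. Its limit $u$ satisfies $\mathcal Au=f$. By Lemma 3, $|u|\le\psi_z$ for every $z\in\partial\Omega$. Hence $u\in C_0(\Omega)$. $\qquad\blacksquare$

## 4. Proof of Theorem 1

**The resolvent on $L^\infty(\Omega)$.** By Lemma 4, $A$ is closed and $0$ lies in its resolvent set. Put $\varepsilon=1/(2\|A^{-1}\|)$. For $|\lambda|\le\varepsilon$ and $u\in D(A)$,
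$$2\varepsilon\|u\|\le\|Au\|\le\|\lambda u-Au\|+\varepsilon\|u\| .$$
Combining this with Theorem 2 gives
$$\max(\varepsilon,|\lambda|)\,\|u\|\le M\|\lambda u-Au\|\qquad(u\in D(A),\ \operatorname{Re}\lambda\ge0). \tag{7}$$

If $\operatorname{Re}\lambda\ge0$ and $\lambda$ is in the resolvent set, then (7) gives $\|(\lambda-A)^{-1}\|\le M/\varepsilon$. By the Neumann series, the open disc of radius $\varepsilon/M$ about $\lambda$ also lies in the resolvent set. Starting from $0$, we reach every point of the closed right half-plane in finitely many such steps. Now (7) gives (2) for $X=L^\infty(\Omega)$.

**Restriction.** The resolvent $R(\lambda)=(\lambda-A)^{-1}$ takes values in $C_0(\Omega)$. It therefore leaves $X=C(\overline\Omega)$ and $X=C_0(\Omega)$ invariant, and its restriction to $X$ is $(\lambda-A_X)^{-1}$. So (2) holds on these spaces too. By the contour integral formula, their semigroups are restrictions of the one on $L^\infty(\Omega)$.

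**Strong continuity.** Let $\phi\in C_c^\infty(\Omega)$. Then $\phi\in D(A)$. For $\lambda>0$ we have $\lambda R(\lambda)\phi\in D(A_{C_0(\Omega)})$, and
$$\|\lambda R(\lambda)\phi-\phi\|=\|R(\lambda)A\phi\|\le\frac M\lambda\|A\phi\|\longrightarrow0\qquad(\lambda\to\infty).$$
Since $C_c^\infty(\Omega)$ is dense in $C_0(\Omega)$, so is $D(A_{C_0(\Omega)})$. $\qquad\blacksquare$

The arXiv version of [AS14] deduces density from the inclusion $C_c^\infty(\Omega)\subset D(A_{C(\overline\Omega)})$, which can fail when $b$ or $c$ is discontinuous. Working in $L^\infty(\Omega)$ avoids this difficulty.

## 5. The elliptic problem

The elliptic result of [AS14] under the cone condition also follows from Lemma 4.

**Corollary 5.** *Under the hypotheses of Theorem 1, for all $f\in L^n(\Omega)$ and $g\in C(\partial\Omega)$ there is a unique $u\in C(\overline\Omega)\cap W^{2,n}_{\rm loc}(\Omega)$ with $-\mathcal Au=f$ and $u|_{\partial\Omega}=g$. In particular,* (C) *implies* (R).

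*Proof.* Uniqueness follows from (T1). Choose $f_k\in L^\infty(\Omega)$ with $f_k\to f$ in $L^n(\Omega)$, and polynomials $G_k$ with $G_k\to g$ uniformly on $\partial\Omega$. The functions
$$u_k=G_k-A^{-1}(f_k+\mathcal AG_k)$$
solve the problem with data $f_k$ and $G_k|_{\partial\Omega}$. They form a Cauchy sequence in $C(\overline\Omega)$ by (T1), and in $W^{2,n}_{\rm loc}(\Omega)$ by (T2). Their limit is the required solution. $\qquad\blacksquare$
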